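\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}

\title{Tight cycles versus cliques: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_s^3$ be the 3-uniform tight cycle of length $s$. Mubayi and R\"odl showed that if $s\ge 5$ is fixed and not divisible by 3, then
$$2^{at}<r(C_s^3,K_t^3)<2^{bt^2\log t}$$
for some $a,b>0$. We give a short, self-contained proof. The upper bound, in the explicit form $(st^2)!$, is obtained for all $s\ge4$ at once by growing a rooted forest with the pigeonhole principle. The lower bound uses the original random construction, which we verify by double counting.
\end{abstract}

\section{Introduction}
A triple system $H$ is a family of 3-element subsets, called edges, of a vertex set $V(H)$. A set of vertices is independent if it contains no edge. For a triple system $F$, the Ramsey number $r(F,K_t^3)$ is the least $n$ such that every triple system on $n$ vertices has a copy of $F$ or an independent set of size $t$. For $s\ge4$, the tight cycle $C_s^3$ consists of the $s$ triples $\{i,i+1,i+2\}$ with $i\in Z_s$. Thus $C_4^3$ is the complete triple system $K_4^3$. All logarithms have base 2.

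Mubayi and R\"odl~\cite{MR} proved that for fixed $s\ge5$ with $s\not\equiv0$ (mod 3) there are $a,b>0$ such that
\begin{equation}\label{MR}
2^{at}<r(C_s^3,K_t^3)<2^{bt^2\log t}.
\end{equation}
Most of their work goes into the upper bound, which has two cases. For $s\ge7$ they embed $C_s^3$ in a blowup of $K_4^3$, prove a supersaturation theorem, and apply the bound of Conlon-Fox-Sudakov~\cite{CFS} on $r(K_4^3,K_t^3)$. For $s=5$ they analyze a strategy in an ordered version of the vertex on-line Ramsey game, and then invoke an ordered version of the theorem of~\cite{CFS} that converts strategies into Ramsey bounds.

Sharper estimates have since been found. Conlon-Fox-Gunby-He-Mubayi-Suk-Verstra\"ete~\cite{CFG} raised the lower bound to $2^{\Omega(t\log t)}$ with a considerably more involved construction. Mubayi~\cite{M} lowered the upper bound to $2^{O(t\log t)}$ for $s\in\{8,11,14\}$ and $s\ge16$. His argument is short, but it still passes through supersaturation and blowups, and it leaves out $s=5,7,10,13$. For $s=5$ we know of no earlier proof of the upper bound in (\ref{MR}) besides the original one.

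In this note we prove the following explicit form of (\ref{MR}) from first principles.

\begin{theorem}\label{main}
Let $s\ge4$ and $t\ge2$, where $s\not\equiv0$ (mod 3). Then
$$(8/7)^{t/12}<r(C_s^3,K_t^3)\le(st^2)!.$$
\end{theorem}

Since $m!<m^m$ for $m\ge2$, this gives (\ref{MR}) with $a=\frac1{12}\log(8/7)$ and $b=s(2+\log s)$.

The main simplification is in the upper bound, which needs no game, supersaturation, blowup or distinction between values of $s$. We arrange some vertices of the triple system into a rooted forest. The roots are independent, each level of each tree is independent, and every path of $s$ vertices starting at a root spans a tight cycle. If independent sets are small, then the forest is narrow, so it contains such a path.

The argument draws on several earlier ideas. Choosing vertices from a shrinking set by the pigeonhole principle is the method of Erd\H os-Rado~\cite{ER}. The saving from recording only a little information about each new vertex is due to Conlon-Fox-Sudakov~\cite{CFS}, and was used for ordered graphs in~\cite{MR} and by Fox-He~\cite{FH}. Our levels play the role of the labels in Seidenberg's proof~\cite{Se} of the Erd\H os-Szekeres monotone subsequence theorem. What we add is the forest, in which a single piece of information per vertex, its parent, is enough both to extend a tight path and to close it.

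\section{Lower bound construction}
We use the triple system and the union bound of~\cite{MR}, and replace their induction around the cycle by a double count. The principle that a vertex keeps its role in edges sharing a pair also appears in other constructions; see, for example,~\cite{CHNP}.

For $t\le5$ the trivial bound $r(C_s^3,K_t^3)\ge2$ suffices, so let $t\ge6$ and $n=\lfloor(8/7)^{t/12}\rfloor$. Let $G$ be the random graph on $\{1,\ldots,n\}$ containing each pair independently with probability $1/2$. Let $H$ consist of the triples $x<y<z$ with $xy,xz\in G$ and $yz\notin G$.

\medskip
{\bf Claim 1.} The length of every tight cycle in $H$ is divisible by 3.

\medskip
{\bf Proof of Claim.} If $u,v$ are distinct vertices of an edge $e\in H$, then $u=\min e$ if and only if $u<v$ and $uv\in G$. This condition depends only on $u$ and $v$, so two edges containing both $u$ and $v$ agree on whether $u$ is their minimum. Each vertex of a tight cycle lies in three consecutive edges of the cycle, and consecutive edges share two vertices. Hence each vertex is the minimum of exactly three edges of the cycle or of none. Every edge has one minimum, so the number of edges is divisible by 3. \qed

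\medskip
Now fix a set $T$ of $t$ vertices, label it by $Z_t$, and consider the 3-subsets of $T$ whose labels sum to zero. The equation $i+j+k=0$ has $t^2$ solutions in $Z_t$, at most $3t$ of which have a repeated entry, so there are at least $(t^2-3t)/6\ge t^2/12$ such subsets. No two of them share a pair, so they belong to $H$ independently, each with probability $1/8$. The expected number of independent $t$-sets is therefore at most
$$\binom nt(7/8)^{t^2/12}<\left(n(7/8)^{t/12}\right)^t\le1.$$
Thus some outcome $H$ has no independent $t$-set, and by Claim 1 it has no $C_s^3$. This shows that $r(C_s^3,K_t^3)\ge n+1>(8/7)^{t/12}$.

\section{Growing a forest}
In this section we prove the upper bound, for any $s\ge4$. Put $m=st^2$, and let $H$ be a triple system on $m!$ vertices with no independent set of size $t$. We must find a copy of $C_s^3$ in $H$.

We build a rooted forest on $m-1$ vertices of $H$, inserting one vertex at a time. The {\it depth} of a vertex is its distance from the root of its tree, and a {\it level} is the set of vertices of one depth in one tree. Before step $j$, where $1\le j\le m-1$, we have a forest with $j-1$ vertices and a set $S$ of $m!/j!$ vertices outside it. At the start the forest is empty and $S=V(H)$.

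At step $j$, take any $v\in S$. There are $j$ possible positions for $v$: it can be a new root, or a child of one of the $j-1$ vertices already present. Each $w\in S\setminus\{v\}$ votes for one position as follows.
\begin{itemize}
\item If no root $\rho$ satisfies $\rho vw\in H$, then $w$ votes to make $v$ a new root.
\item Otherwise, $w$ picks a root $\rho$ with $\rho vw\in H$. Among the vertices $p$ in the tree of $\rho$ with $pvw\in H$ (these include $\rho$), it picks a deepest one, and votes to make $v$ a child of that vertex.
\end{itemize}
Let $q=m!/(j+1)!\ge1$. There are $(j+1)q-1\ge jq$ votes, so some position receives at least $q$ of them. Insert $v$ in that position, and replace $S$ by $q$ of the vertices that voted for it. This completes step $j$.

Order the vertices of the final forest by time of insertion. Since $S$ only shrinks, whenever $v<w$ the vertex $w$ voted for the position that $v$ received. The parent of $v$ determines its tree and hence its root. So if $v$ has parent $p$ and lies in the tree with root $\rho$, then
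\begin{equation}\label{edges}
pvw\in H\quad\hbox{and}\quad\rho vw\in H\qquad\hbox{for all }w>v.
\end{equation}

{\bf Claim 2.} The set of roots is independent in $H$, and so is every level.

\medskip
{\bf Proof of Claim.} Let $u<v<w$. If all three are roots, then $w$ voted to make $v$ a new root when $u$ was already a root, so $uvw\notin H$. If all three lie in one level, then $v$ has a parent $p$. When $w$ voted for $p$, the vertex $u$ was already in the same tree and was deeper than $p$, so again $uvw\notin H$. \qed

\medskip
By Claim 2 there are at most $t-1$ trees, and every level has at most $t-1$ vertices. As $m-1>(s-1)(t-1)^2$, some tree has at least $s$ nonempty levels. It contains vertices $x_1<x_2<\cdots<x_s$, where $x_1$ is the root and each is the parent of the next. The first part of (\ref{edges}) gives the edges
$$x_1x_2x_3,\quad x_2x_3x_4,\quad\ldots,\quad x_{s-2}x_{s-1}x_s.$$
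The second part gives $x_1x_{s-1}x_s$ and $x_1x_2x_s$. These $s$ edges form a copy of $C_s^3$, and Theorem~\ref{main} is proved. \qed

\section{Concluding remarks}

$\bullet$ When $s=5$, (\ref{edges}) shows that every triple of $\{x_1,\ldots,x_5\}$ other than possibly $x_2x_4x_5$ is an edge. Writing $K_5^{3-}$ for $K_5^3$ with one edge removed, we obtain
$$r(K_5^{3-},K_t^3)\le(5t^2)!.$$
So the same proof recovers the bound $2^{O(t^2\log t)}$ of~\cite{MR} for $K_5^{3-}$, and its case $s=4$ recovers that of~\cite{CFS} for $K_4^3$.

\medskip
$\bullet$ Mubayi-Suk~\cite[Problem 8.9]{MS} asked for the upper bound $2^{O(t\log t)}$ when $s\in\{4,5,7,10,13\}$. Independently of Theorem~\ref{main}, we observe that a small change to the induction in~\cite{M}, which goes back to Erd\H os-Hajnal~\cite{EH}, handles $s=7,10,13$. As in~\cite{M}, let $H_5=\{xyu,xyv,xyw,xuv,yuw\}$, and put $f(t)=r(H_5,K_t^3)$.

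\medskip
{\bf Claim 3.} $f(t)\le(t!)^2$ for all $t\ge2$.

\medskip
{\bf Proof of Claim.} We have $f(2)=2$. Let $t\ge3$, and let $H$ be an $H_5$-free triple system with no independent $t$-set. Order its vertices arbitrarily. Given a pair $xy$, let $N=\{u:xyu\in H\}$. Let $A$ be the set of $u\in N$ such that no $v<u$ in $N$ has $xuv\in H$, and let $B$ be the set of $u\in N$ such that no $w>u$ in $N$ has $yuw\in H$. Since $H$ is $H_5$-free, $N=A\cup B$. Every independent subset of $A$ remains independent when $x$ is added, so $|A|<f(t-1)$. Using $y$, the same holds for $B$. Thus every pair lies in fewer than $2f(t-1)$ edges. Every vertex outside a maximal independent set forms an edge with a pair inside it, so
$$|V(H)|\le t-1+2\binom{t-1}2f(t-1)<t^2f(t-1).$$
Hence $f(t)\le t^2f(t-1)$, and the claim follows by induction. \qed

\medskip
Consider the cyclic sequence $v,x,u,y,w,x,y$ followed by any number of copies of $v,x,y$. Any three consecutive terms form an edge of $H_5$. So for $s\ge7$ with $s\equiv1$ (mod 3), the cycle $C_s^3$ lies in a blowup of $H_5$. By~\cite[Corollary 3.2]{MR}, for every fixed blowup $F'$ of a triple system $F$ there is a constant $c$ with $r(F',K_t^3)\le r(F,K_t^3)^c$. Therefore $r(C_s^3,K_t^3)\le2^{O(t\log t)}$ for these $s$. Together with the results of~\cite{CFG,M} quoted in the introduction, this gives
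$$r(C_s^3,K_t^3)=2^{\Theta(t\log t)}$$
for every fixed $s\ge7$ with $s\not\equiv0$ (mod 3). Of the lengths covered by (\ref{MR}), only $s=5$ remains, and we could not settle it.

\begin{problem}[\cite{M,MS}]
Is $r(C_5^3,K_t^3)\le2^{O(t\log t)}$?
\end{problem}

\end{document}
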